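# Families of Flat Bundles and the Volume of Equivariant Fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gromov conjectured that a null-cobordant manifold of bounded geometry and volume $V$ bounds a manifold of bounded geometry and volume $O(V)$. We show that the equivariant form of this conjecture is false in every even dimension. There are free actions of finite groups which bound, but whose isometric fillings all have volume at least $cV(\log V)^{1/3}$. This holds even if fixed points are allowed and only the Ricci curvature is bounded below. The obstruction comes from the cobordism invariance of the family index, applied to flat bundles over a finite field. The conjecture without symmetry remains open.

## Introduction

By the index theorem of Atiyah-Patodi-Singer [APS], the $\eta$ invariant of a manifold can be read off from any manifold that it bounds. Cheeger and Gromov [CG] proved that, under bounded geometry, the $\eta$ invariant is at most a constant times the volume. Gromov [G2] proposed a geometric explanation: a null-cobordant manifold of bounded geometry and volume $V$ should bound a manifold of bounded geometry and volume $O(V)$. Chambers, Dotterrer, Manin and Weinberger [CDMW] obtained the bound $O(V^{1+\varepsilon})$ for every $\varepsilon>0$.

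In this paper we look for obstructions to such fillings in *families*. The boundary of a family of manifolds has vanishing index. This fact underlies the spectral sections of Melrose-Piazza [MP] and their comparison by the higher spectral flow of Dai-Zhang [DZ]. For the family of flat connections on a surface, the degree two part of the index is represented by the symplectic form of Atiyah-Bott [AB] and Goldman [Go] (cf. [Q]). The flat connections which extend over a given 3-manifold form an isotropic set, so there are few of them. Over a finite prime field of order at least five, however, every flat $SL_m$-bundle extends over *some* 3-manifold. Most of them must therefore need a large one.

More precisely, let $n=2k\ge2$. Fix a closed oriented hyperbolic surface $\Sigma$ of genus two with injectivity radius at least $1$, and put $M=\Sigma^k$. A homomorphism $\rho$ from $\pi_1(M)$ to a finite group $G$ defines a Riemannian covering $M_\rho\to M$ with a free action of $G$.

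A *$G$-filling* of $M_\rho$ is a compact oriented Riemannian $(n+1)$-manifold $W$ such that

- $\partial W=M_\rho$, with a collar isometric to $[0,1]\times M_\rho$;
- the action of $G$ extends to an action on $W$ by orientation preserving isometries;
- $\mathrm{Ric}_W\ge -n$.

The action on $W$ need not be free. Every equivariant oriented filling of bounded geometry in Gromov's sense is a $G$-filling.

**Theorem 0.1.** *For every even $n\ge2$ there are $c>0$ and a sequence of connected coverings $M_\rho$, with volumes $V\to\infty$, having the following properties. Each $M_\rho$ admits a $G$-filling on which $G$ acts freely, and each of its $G$-fillings satisfies*
$$\mathrm{vol}(W)\ \ge\ c\,V(\log V)^{1/3}.$$
*For $n=2$ these are hyperbolic surfaces, and the groups $G$ are finite simple groups.*

These examples are typical among coverings with groups of Lie type. A $k$-tuple of homomorphisms $\rho_j:\pi_1(\Sigma)\to SL_m(\mathbb F_p)$ defines a product homomorphism $\rho$ from $\pi_1(M)$ to $G=SL_m(\mathbb F_p)^k$.

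**Theorem 0.2.** *There is $c=c(n)>0$ such that the following holds for all $m\ge2$ and all primes $p>m$. For all but a proportion $p^{-m^2/2}$ of the $k$-tuples $(\rho_1,\dots,\rho_k)$, every $G$-filling of $M_\rho$ satisfies*
$$\mathrm{vol}(W)\ \ge\ c\,\min\{m,\log p\}\ \mathrm{vol}(M_\rho).$$

The main difficulty is that $W/G$ is an orbifold which may collapse, so that its volume does not bound its topology. We show that the non-collapsed part is described by a short group presentation, and that the collapsed part enters only through a few virtually nilpotent subgroups. The flat bundles on $\Sigma$ have a constant times $m^2$ moduli, while each of these subgroups has only $O(m)$ eigenvalue parameters. Once those parameters are frozen, the isotropy argument works again, and Bézout's theorem converts it into a count.

We do not settle Gromov's conjecture itself. Our theorems say nothing about fillings which break the symmetry, and they do not cover odd dimensions.

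Let us mention some related work. Costantino and Thurston [CT] found quadratic fillings of 3-manifolds. Cha [C] and Cha-Lim [CL] obtained linear bounds for bordism over a group when the group may be enlarged; see also Lim [L]. Manin, Tshishiku and Weinberger [MTW] showed that null-bordisms over a classifying space may need unboundedly many handles. The isotropy of the characters which extend over a 3-manifold is classical (cf. [Si]). Our treatment of the collapsed part adapts the proof of Gromov's isolation theorem [G1]. The lifts of Section 2 are an algebraic counterpart of the two-form on a conjugacy class in [AMM], and the use of degrees to prove lower bounds goes back to Strassen [Str].

In Section 1 we attach a group to a filling and prove a vanishing theorem for its cohomology classes. In Section 2 we show that a large family of flat bundles produces classes to which this theorem applies. Section 3 contains the count and the proofs of Theorems 0.1 and 0.2.

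## 1. Fillings with Ricci curvature bounded below

In this section we prove the geometric part of the argument. We state the result in a). In b) we cover the quotient by small balls, and in c) we construct a group from this cover. In d) we lower the multiplicity of the cover where the quotient is collapsed. The proof is completed in e).

Throughout, $C$ denotes constants which depend only on $n$ and on the fixed surface $\Sigma$.

**a). A vanishing theorem**

Write $\pi=\pi_1(M)=\pi_1\times\dots\times\pi_k$, where each $\pi_j$ is a copy of $\pi_1(\Sigma)$. Fix four standard generators of each $\pi_j$. Since $M$ is aspherical, we identify its cohomology with that of $\pi$.

**Definition 1.1.** A *marked presentation of size $t$* is a presentation of a group $\Delta$ with at most $t$ generators and at most $t$ relations, subject to two conditions. Each relation has the form $xy=z$, with $x,y,z$ generators. Sending the $4k$ generators of $\pi$ to the first $4k$ generators of $\Delta$ defines a homomorphism $\iota:\pi\to\Delta$.

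A finitely generated group is *$A$-nilpotent* if it has a normal nilpotent subgroup whose index and Hirsch length are at most $A$. This property passes to quotients.

**Definition 1.2.** Let $E\to\Delta$ be a central extension, and let $N_1,\dots,N_t$ be subgroups of $\Delta$. We say that $E$, or its class, *splits coherently* along these subgroups if there is a section $s$ over the union of all their conjugates such that $s$ is a homomorphism on each $N_i$ and
$$s(qaq^{-1})=\tilde q\,s(a)\,\tilde q^{-1}.$$
Here $q$ is any element of $\Delta$ and $\tilde q\in E$ is any lift of it.

**Theorem 1.3.** *There is $A=A(n)\ge1$ with the following property. Let $G$ be any finite group, let $W$ be a $G$-filling of $M_\rho$, and put $v=\mathrm{vol}(W)/|G|$. Then there are a marked presentation $\Delta$ of size $t\le Av$ and $A$-nilpotent subgroups $N_1,\dots,N_t\subset\Delta$ such that:*

*i) $\rho=\rho'\circ\iota$ for a homomorphism $\rho':\Delta\to G$;*

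*ii) if $p$ is a prime and $\alpha_1,\dots,\alpha_k\in H^2(\Delta;\mathbb F_p)$ split coherently along $N_1,\dots,N_t$, then*
$$\langle\iota^*\alpha_1\cup\dots\cup\iota^*\alpha_k,[M]\rangle=0. \tag{1.1}$$

**b). Covering the quotient**

Discard the components of $W$ which do not meet $\partial W$. Then no $\gamma\ne1$ fix an open set, so $G$ acts freely almost everywhere. Attach the cylinder $[0,\infty)\times M_\rho$ to obtain a complete manifold $\hat W$ with $\mathrm{Ric}\ge-n$. Put $X=W/G$ and $\hat X=\hat W/G$, with the quotient metric and the measure $\mu=\mathrm{vol}/|G|$. Thus $\partial X=M$ and $\mu(X)=v\ge\mathrm{vol}(M)$. We write $\bar x\in\hat X$ for the image of $x\in\hat W$.

Let $\beta(r)$ be the volume of a ball of radius $r$ in hyperbolic $(n+1)$-space. The Bishop-Gromov inequality, applied to the distance from an orbit, gives
$$\mu(B(\bar x,R))\le\frac{\beta(R)}{\beta(r)}\,\mu(B(\bar x,r)),\qquad 0<r<R. \tag{1.2}$$
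Choose inside $B(x,1)$ a measurable fundamental domain for $G\cdot B(x,1)$. Its translates are disjoint up to null sets, and those by elements moving $x$ less than $1$ lie in $B(x,2)$. Hence
$$\#\{\gamma\in G: d(x,\gamma x)<1\}\cdot\mu(B(\bar x,1))\le\beta(2). \tag{1.3}$$

We use two constants. The first, $0<\varepsilon<1/10$, is fixed in c). The second, $\eta>0$, is fixed in d). Both depend only on $n$ and $\Sigma$.

Let $\{\bar x_i\}$ be a maximal $\varepsilon/2$-separated subset of $\hat X$, and put
$$U_i=B(\bar x_i,\varepsilon),\qquad B_i=B(x_i,\varepsilon).$$
The preimage of $U_i$ is $G\cdot B_i$. By (1.2), each $U_i$ meets at most $L=L(n)$ sets of the cover.

Call the index $i$ *thick* if $\mu(B(\bar x_i,1))\ge\eta$, and *thin* otherwise. Because of the product collar, every index with $U_i\cap M\ne\emptyset$ is thick once $\eta$ is small. Let $J$ be the set of thick indices with $U_i\cap X\neq\emptyset$. Let $J'$ be the set of indices $j$ with $d(\bar x_j,\bar x_i)\le11$ for some $i\in J$.

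For $j\in J'$, (1.2) gives $\mu(B(\bar x_j,\varepsilon/4))\ge C^{-1}$. These balls are disjoint and lie in the $12$-neighbourhood of $X$, which has measure at most $13v$. Together with (1.3), this yields
$$|J'|\le Cv,\qquad \#\{\gamma: d(x_j,\gamma x_j)<1\}\le C\quad\text{for } j\in J'. \tag{1.4}$$

**c). The group of a filling**

Define a 2-complex $Y$ with vertex set $J'$. It has an edge $(i,\gamma,j)$ from $i$ to $j$ whenever $B_i\cap\gamma B_j\ne\emptyset$. It has a triangle with sides $(i,\gamma,j)$, $(j,\gamma',l)$, $(i,\gamma\gamma',l)$ whenever
$$B_i\cap\gamma B_j\cap\gamma\gamma'B_l\ne\emptyset.$$
Repeated indices are allowed. By (1.4), each vertex lies in at most $C$ cells, and $Y$ has at most $Cv$ cells.

Let $\Delta$ be the fundamental group of the component of $Y$ containing the indices whose sets $U_i$ meet $M$. The edge labels $\gamma$ define a homomorphism $\rho':\Delta\to G$.

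Choose a maximal tree in that component. Each of its edges then determines an element of $\Delta$; assign the identity to the edges of the other components. Gluing the sets $\gamma B_i\times\Delta$ by these elements gives a $G$-equivariant flat principal $\Delta$-bundle
$$P\longrightarrow K=\bigcup_{j\in J'}G\cdot B_j .$$
Over $M_\rho$ it descends to a flat bundle on $M$, whose holonomy we call $\iota:\pi\to\Delta$. With compatible base points, $\rho=\rho'\circ\iota$.

Each standard generator of $\pi$ is represented by an edge loop of length at most $C$. Take the edges as generators, impose $xx=x$ for the edges of the tree, and impose one relation for each triangle. Then add at most $C$ generators and relations to spell out the images of the generators of $\pi$. The result is a marked presentation of $\Delta$ of size at most $Cv$. This proves part i) of Theorem 1.3.

For $i\in J$ in the chosen component, let $N_i\subset\Delta$ be the subgroup generated by the loops $(i,\gamma,i)$, joined to the base point along the tree.

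We use the following theorem of Breuillard-Green-Tao [BGT, Corollary 11.2]. For every $K_0$ there is $K_1$ with this property: if a group is generated by a finite symmetric set $S\ni1$, and contains a finite set $T$ with $S^{K_1}\subset T$ and $|T^2|\le K_0|T|$, then it is virtually nilpotent.

**Lemma 1.4.** *If $\varepsilon=\varepsilon(n)$ is small enough, there is $A=A(n)$ such that every $N_i$ is $A$-nilpotent.*

*Proof.* Take the full subcomplex of $Y$ on the vertices $j$ with $d(\bar x_j,\bar x_i)\le 11$. Let $Y^i$ be its component containing $i$, and put $\Delta^i=\pi_1(Y^i,i)$. The construction above gives an equivariant flat $\Delta^i$-bundle $P^i$ over an open set containing $G\cdot B(x_i,10)$.

The action of $G$ on $P^i$ is free. Indeed, if $\gamma$ fixes a point over $B_j$, then the loop $(j,\gamma,j)$ is trivial in $\Delta^i$, and applying the homomorphism $\Delta^i\to G$ gives $\gamma=1$. So $P^i/G$ is a Riemannian manifold with $\mathrm{Ric}\ge-n$, on which $\Delta^i$ acts properly by isometries. Let $z$ be its base point over $x_i$. Geodesics from $z$ extend to length $10$, and each loop $(i,\gamma,i)$ moves $z$ by less than $2\varepsilon$.

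Put
$$S=\{a\in\Delta^i: d(z,az)<2\varepsilon\},\qquad T=\{a\in\langle S\rangle: d(z,az)<1\}.$$
By Bishop-Gromov, $B(z,2)$ is covered by $K_0=K_0(n)$ balls of radius $1/2$. If $a,b\in\langle S\rangle$ move $z$ into the same one of these balls, then $a^{-1}b\in T$. Hence $|T^2|\le K_0|T|$. Choose $\varepsilon$ with $2\varepsilon K_1<1$. Then $S^{K_1}\subset T$, and $\langle S\rangle$ is virtually nilpotent.

It follows that the loops at $i$ generate a virtually nilpotent subgroup of $\Delta^i$. This subgroup depends only on the based complex $Y^i$, which has at most $C$ cells. There are finitely many such complexes, so one constant $A$ serves for all of them. Finally, $N_i$ is a quotient of this subgroup. $\square$

**d). The collapsed part**

The next lemma follows Gromov's argument in [G1].

**Lemma 1.5.** *If $\eta$ is small enough, there are open sets $V_i\subset U_i\cap X$ covering $X$ such that, for every thin index $i$, each point of $V_i$ belongs to at most $n+1$ sets of this cover.*

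*Proof.* Normalize the functions $\max\{\varepsilon-d(\cdot,\bar x_i),0\}$ to a partition of unity on $X$. It defines a $C$-Lipschitz map $f$ from $X$ to the nerve $Q$ of the cover. The degree of $Q$ is bounded in terms of $L$.

Let $\mathcal Q$ be the set of simplices of dimension at least $n+1$ which have a thin vertex. The preimage of the interior of such a simplex lies in a thin $U_i$, and $\mu(U_i)<\eta$. So the image of $f$ has $(n+1)$-dimensional Hausdorff measure at most $C\eta$ in the interior of each simplex of $\mathcal Q$.

We push the image out of these interiors in order of decreasing dimension. Every simplex containing a member of $\mathcal Q$ belongs to $\mathcal Q$, so it has already been emptied when its faces are treated.

In a simplex of dimension greater than $n+1$, project radially to the boundary from a point outside the image. The centre can be chosen so that the measure increases by a factor at most $C$. This is the averaging argument of Federer-Fleming [FF]: the function $|x-z|^{-(n+1)}$ is integrable in the centre $z$.

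After at most $L$ rounds, the image has measure at most $C\eta$ in the interior of each $(n+1)$-simplex of $\mathcal Q$. The constant does not depend on $\eta$. For small $\eta$ the image therefore misses an interior point, and we project once more.

Let $f'$ be the resulting map, and let $V_i$ be the set on which its $i$-th barycentric coordinate is positive. Each projection maps a simplex into its boundary, so $V_i\subset U_i$. If $i$ is thin and $x\in V_i$, then $f'(x)$ lies in the interior of a simplex of dimension at most $n$. $\square$

**e). Proof of Theorem 1.3**

We enlarge $A$ so that it bounds all the constants obtained so far, and add trivial groups to the list of the $N_i$ if necessary. It remains to prove ii).

Let $E\to\Delta$ be a central extension by $\mathbb F_p$ with a coherent splitting $s$, and let $\alpha$ be its class. For an open set $U\subset K/G$, let $U^\flat$ be the Borel construction of its preimage in $K$. The projection $U^\flat\to U$ is open with connected fibres, so it induces a bijection on components. We regard $P$ as a flat bundle on $(K/G)^\flat$.

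Let $i\in J$. Over $U_i^\flat$, the structure group of $P$ reduces to $N_i$, or to the trivial group if $i$ is outside the chosen component of $Y$. Using $s$, lift $P$ there to a flat $E$-bundle $P_i$. By the equivariance of $s$, in any frame the holonomy of $P_i$ along a loop is $s(a)$, where $a$ is the holonomy of $P$.

Consequently $P_i$ and $P_j$ have the same holonomy on each component of $U_i^\flat\cap U_j^\flat$. They are therefore isomorphic there as lifts of $P$. Choose such isomorphisms. Their composites over triple intersections are locally constant functions
$$c_{ijl}:U_i\cap U_j\cap U_l\to\mathbb F_p,\qquad i,j,l\in J.$$
These form a Čech cocycle. On $M$ it represents the obstruction to lifting the flat bundle $P$ to $E$. With the appropriate sign convention, this obstruction is $\iota^*\alpha$.

Apply this to $\alpha_1,\dots,\alpha_k$ and take the cup product, using a total order on the indices. We obtain a Čech $n$-cocycle $c$ with locally constant values on the cover $\{U_i\}_{i\in J}$. Its restriction to $M$ represents $\iota^*\alpha_1\cup\dots\cup\iota^*\alpha_k$.

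Restrict $c$ to the sets $V_i$ of Lemma 1.5, and extend it by zero to the tuples containing a thin index. The extension is still a cocycle. Indeed, an intersection of $n+2$ distinct sets $V_i$ is empty as soon as one index is thin. We thus obtain a class in $H^n(X;\mathbb F_p)$. No thin $V_i$ meets $M$, so this class restricts to the product in (1.1).

The elements of $G$ preserve orientation, so their fixed sets have codimension at least two. Hence $X$ is an oriented pseudomanifold with boundary $M$, and $[M]=0$ in $H_n(X;\mathbb Z)$. This proves (1.1). $\square$

## 2. The Goldman class of a family of flat bundles

In this section we construct classes which split coherently. In a) we write the Goldman form as a central extension of $GL_m$, and we find canonical lifts of the matrices with constant eigenvalues. In b) we extend these lifts to virtually nilpotent groups. In c) we show that every large family of representations gives a non-zero class.

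Fix $A$ as in Theorem 1.3 and a prime $p>\max\{m,A\}$. Put $d=m^2-1$. In a) and b), $F$ is a separably closed field of characteristic $p$.

**a). A central extension**

A derivation $\partial$ of $F$ defines a 1-cocycle on $GL_m(F)$ with values in the adjoint representation,
$$u_\partial(a)=\partial a\cdot a^{-1}.$$
Given two derivations $\partial,\partial'$, take the cup product of $u_\partial$ and $u_{\partial'}$ with respect to the trace form. This is the 2-cocycle
$$\omega(a,b)=\mathrm{Tr}\,\big(a^{-1}\partial a\cdot\partial'b\cdot b^{-1}\big). \tag{2.1}$$
Let $\mathcal E=GL_m(F)\times F$ be the corresponding central extension, with product
$$(a,x)(b,y)=(ab,\;x+y+\omega(a,b)).$$
Write $\hat a=(a,0)$.

Let $B$ be the group of invertible upper triangular matrices. Let $B'\subset B$ consist of those whose diagonal entries are killed by both $\partial$ and $\partial'$. It is a normal subgroup of $B$.

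**Lemma 2.1.** *There is a conjugation equivariant section $s$ of $\mathcal E$ over the union of the conjugates of $B'$, with $s(a)=\hat a$ for $a\in B'$. It is a homomorphism on each conjugate of $B'$.*

*Proof.* Suppose that $a,b\in B$ and that one of them lies in $B'$. Then $a^{-1}\partial a$ and $\partial'b\cdot b^{-1}$ are upper triangular, and one of them is strictly so. Hence $\omega(a,b)=0$. It follows that $a\mapsto\hat a$ is a homomorphism on $B'$, and that
$$\hat b\,\hat a\,\hat b^{-1}=\widehat{bab^{-1}}\qquad\text{for } a\in B',\ b\in B. \tag{2.2}$$
If $w$ is a permutation matrix, then $\omega(w,\cdot)=\omega(\cdot,w)=0$. So (2.2) also holds for $b=w$ and arbitrary $a$.

Now suppose that $a$ and $a'=qaq^{-1}$ both lie in $B'$. Write $q=b_1wb_2$ by the Bruhat decomposition. The matrices
$$b_2ab_2^{-1}\qquad\text{and}\qquad wb_2ab_2^{-1}w^{-1}=b_1^{-1}a'b_1$$
both lie in $B'$. Three applications of (2.2) give $\hat q\,\hat a\,\hat q^{-1}=\widehat{a'}$. The formula $s(qaq^{-1})=\hat q\,\hat a\,\hat q^{-1}$, for $a\in B'$, is therefore well defined, and it has the stated properties. $\square$

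**b). Virtually nilpotent subgroups**

**Lemma 2.2.** *Let $N\subset GL_m(F)$ be $A$-nilpotent. There are elements $\lambda_1,\dots,\lambda_{r}\in F^*$, with $r\le Am$, and a normal subgroup $N_0\subset N$ of finite index prime to $p$, with the following property. Whenever $\partial$ and $\partial'$ kill $\lambda_1,\dots,\lambda_r$, the group $N_0$ is conjugate into $B'$.*

*Proof.* Let $N'$ be a normal nilpotent subgroup of index and Hirsch length at most $A$. Irreducible representations of a nilpotent group over an algebraically closed field are monomial [W, Chapter 1]. So each composition factor of $\bar F^m$, as an $N'$-module, is a direct sum of lines permuted by $N'$. The subgroup $N''$ preserving all these lines is triangularizable over $\bar F$, and $N'/N''$ embeds in the symmetric group on $m$ letters.

Let $N_0$ be the intersection of the $N$-conjugates of $N''$. Its index is finite and has no prime factor greater than $\max\{m,A\}$. Since $p>m$, the eigenvalues of its elements are separable over $F$, and hence lie in $F$. Common eigenvectors can then be chosen over $F$, so $N_0$ is conjugate into $B$.

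Each of the $m$ diagonal characters of $N_0$ has finitely generated image of rank at most $A$. Take the $\lambda_a$ to be generators of these images modulo torsion. Every derivation kills the roots of unity, and the assertion follows. $\square$

**Proposition 2.3.** *Let $\tau:\Delta\to GL_m(F)$ be a homomorphism, and let $N_1,\dots,N_t\subset\Delta$ be $A$-nilpotent. There is a set $\Lambda\subset F$ of at most $Amt$ elements such that $\tau^*\mathcal E$ splits coherently along $N_1,\dots,N_t$ whenever $\partial$ and $\partial'$ kill $\Lambda$.*

*Proof.* Let $\Lambda$ collect the elements given by Lemma 2.2 for the groups $\tau(N_i)$. Let $N$ be one of these groups, let $\tilde N$ be its preimage in $\mathcal E$, and put $r=[N:N_0]$.

By Lemma 2.1, $s(N_0)$ is a normal subgroup of $\tilde N$. The quotient is a central extension of $N/N_0$ by $F$. It splits because $r$ is invertible in $F$. Thus $s|_{N_0}$ extends to a homomorphic section $s_N$ over $N$, and
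$$s_N(a)^r=s(a^r),\qquad a\in N. \tag{2.3}$$

Suppose that two lifts $\tilde a,\tilde a'$ of one element $a$ satisfy $\tilde a^{\,r}=s(a^r)$ and $\tilde a'^{\,r'}=s(a^{r'})$, with $r,r'$ prime to $p$. Their $rr'$-th powers both equal $s(a^{rr'})$. Since $F$ has no $rr'$-torsion, $\tilde a=\tilde a'$.

By (2.3) and the equivariance of $s$, the sections $s_N$ and all their conjugates therefore agree wherever two of them are defined. Pulling them back by $\tau$ gives a coherent splitting. $\square$

**c). Large families**

Let $\mathbf k=\bar{\mathbb F}_p$, and let $\Delta$ be a marked presentation of size $t$. For $1\le j\le k$ put
$$R_j=\{\tau:\Delta\to SL_m(\mathbf k)\ :\ \tau\circ\iota\text{ is trivial on }\pi_l\text{ for all }l\ne j\}.$$
This is an affine algebraic set, whose coordinates are the matrix entries of the images of the generators. Restriction to $\pi_j$ is a coordinate projection
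$$\mathrm{pr}_j:R_j\to\mathrm{Hom}(\pi_j,SL_m(\mathbf k)).$$

In characteristic $p$, the rank of the differential of a map may be smaller than the dimension of its image. The loss is controlled by the degree.

**Lemma 2.4.** *Let $Z$ be an irreducible affine variety over $\mathbf k$, and let $x_1,\dots,x_e$ be coordinate functions which are algebraically independent on $Z$. Then $dx_1,\dots,dx_e$ span a subspace of $\Omega_{\mathbf k(Z)/\mathbf k}$ of dimension at least $e-\log_p\deg Z$.*

*Proof.* Add further coordinates to obtain a transcendence basis $x_1,\dots,x_f$. Put $F_0=\mathbf k(Z)$ and $F_1=\mathbf k(x_1,\dots,x_f)$. The degree of a generically finite linear projection of $Z$ is at most $\deg Z$, so $[F_0:F_1]\le\deg Z$.

If $h=\dim\Omega_{F_0/F_1}$, then $p^h=[F_0:F_0^pF_1]\le\deg Z$. Since $\mathbf k$ is perfect, $\Omega_{F_0/\mathbf k}$ has dimension $f$. Its quotient by the span of $dx_1,\dots,dx_f$ is $\Omega_{F_0/F_1}$. Thus the linear relations among these $f$ differentials form a space of dimension $h\le\log_p\deg Z$. $\square$

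**Theorem 2.5.** *Let $N_1,\dots,N_t\subset\Delta$ be $A$-nilpotent. Suppose that $R_j$ has an irreducible component $Z$ with*
$$\dim\overline{\mathrm{pr}_j(Z)}>2d+Amt+\log_p\deg Z. \tag{2.4}$$
*Then there is a class $\alpha\in H^2(\Delta;\mathbb F_p)$ which splits coherently along $N_1,\dots,N_t$, and such that $\iota^*\alpha$ is the pull-back of a non-zero class on the $j$-th factor of $M$.*

*Proof.* Let $F$ be the separable closure of $\mathbf k(Z)$, and let $\tau:\Delta\to SL_m(F)$ be the tautological representation. Derivations of $\mathbf k(Z)$ extend uniquely to $F$. Let $\mathcal D$ be the $F$-vector space of $\mathbf k$-derivations of $F$, and consider the linear map
$$\mathcal D\to Z^1(\pi_j;\mathfrak{sl}_m(F)),\qquad\partial\mapsto u_\partial\circ\tau\circ\iota|_{\pi_j}. \tag{2.5}$$
A derivation in its kernel kills all the coordinates of $\mathrm{pr}_j$. By Lemma 2.4 and (2.4), the rank of (2.5) is greater than $2d+Amt$.

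Let $\mathcal D'\subset\mathcal D$ consist of the derivations killing the set $\Lambda$ of Proposition 2.3. It has codimension at most $Amt$. So its image under (2.5) has dimension greater than $2d$.

The trace form on $\mathfrak{sl}_m(F)$ is non-degenerate, since $p\nmid m$. By Poincaré duality, the cup product is a non-degenerate pairing on $H^1(\pi_j;\mathfrak{sl}_m(F))$. Put $h=\dim H^0(\pi_j;\mathfrak{sl}_m(F))$. As $\chi(\Sigma)=-2$, the space $H^1$ has dimension $2d+2h$, and the coboundaries have dimension $d-h$. An isotropic space of cocycles therefore has dimension at most
$$(d-h)+(d+h)=2d.$$

Hence there are $\partial,\partial'\in\mathcal D'$ for which the class (2.1), pulled back to $\pi_j$, has non-zero value on $[\Sigma]$. By Proposition 2.3, $\tau^*\mathcal E$ splits coherently. Choose an $\mathbb F_p$-linear map $F\to\mathbb F_p$ which does not kill that value, and push out the extension along it. The splitting descends, and we let $\alpha$ be the class of the result.

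Finally, $\tau\circ\iota$ factors through the projection $\pi\to\pi_j$. So $\iota^*\alpha$ has the required form. $\square$

## 3. Counting flat bundles over a finite field

In this section we combine the two previous ones. In a) we bound the dimension of the set of bundles which can be accounted for by a given presentation. In b) we prove Theorem 0.2, and in c) we deduce Theorem 0.1. We end with some remarks in d).

**a). A dimension bound**

Call a marked presentation of size $t$ *geometric* if its group has $A$-nilpotent subgroups $N_1,\dots,N_t$ satisfying part ii) of Theorem 1.3.

The set $R_j$ is defined by at most $t$ determinant equations of degree $m$, at most $tm^2$ quadratic equations, and some linear equations. Bézout's inequality [H] bounds the sum of the degrees of its irreducible components by
$$(m\,2^{m^2})^t\le\delta:=4^{tm^2}. \tag{3.1}$$

**Proposition 3.1.** *Let $p>\max\{m,A\}$. For every geometric presentation of size $t$ there is an index $j$ such that $\mathrm{pr}_j(R_j)$ contains at most*
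$$\delta^2\,p^{\,2d+Amt}$$
*homomorphisms $\pi_j\to SL_m(\mathbb F_p)$.*

*Proof.* Suppose that each $R_j$ had a component satisfying (2.4). Theorem 2.5 would give classes $\alpha_1,\dots,\alpha_k$ which split coherently, with $\iota^*\alpha_j$ coming from a non-zero class on the $j$-th factor. Their product would be non-zero on $[M]$, contradicting (1.1).

So there is $j$ such that every component $Z$ of $R_j$ satisfies
$$\dim\overline{\mathrm{pr}_j(Z)}\le2d+Amt+\log_p\delta.$$
A linear projection does not increase the degree. An affine variety over $\mathbf k$ of dimension $e$ and degree $\delta'$ has at most $\delta'p^e$ points with coordinates in $\mathbb F_p$. Summing over the components and using (3.1) gives the result. $\square$

**b). Proof of Theorem 0.2**

Put
$$\theta=\frac1{8(A+7)},\qquad t=\lfloor\theta\min\{m,\log p\}\rfloor.$$
Call a $k$-tuple *exceptional* if $M_\rho$ has a $G$-filling with
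$$\mathrm{vol}(W)/|G|\le\theta\min\{m,\log p\}/A.$$
Since $\mathrm{vol}(M_\rho)=|G|\,\mathrm{vol}(M)$, it suffices to show that the proportion of exceptional tuples is at most $p^{-m^2/2}$.

By Theorem 1.3, an exceptional $\rho$ extends over a geometric presentation of size $t$. If $t=0$, there are no exceptional tuples. So assume $t\ge1$, which implies $m\ge64$ and $p>A$.

If $\rho=\rho'\circ\iota$, then the $j$-th component of $\rho'$ is a point of $R_j$, and its restriction to $\pi_j$ is $\rho_j$. Thus $\rho_j\in\mathrm{pr}_j(R_j)$ for every $j$.

Put $G_1=SL_m(\mathbb F_p)$. Frobenius's formula, in which $\chi$ runs over the irreducible characters of $G_1$, gives
$$|\mathrm{Hom}(\pi_j,G_1)|=|G_1|^3\sum_\chi\chi(1)^{-2}\ge|G_1|^3\ge\tfrac18\,p^{3d}.$$
By Proposition 3.1, the tuples which extend over one given geometric presentation make up a proportion at most $8\delta^2p^{Amt-d}$.

The number of marked presentations of size $t$ is at most $t(t^3+1)^t\le(2t)^{4t}$. By our choice of $t$,
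$$\delta^2\le p^{3\theta m^2},\qquad Amt\le A\theta m^2,\qquad(2t)^{4t}\le p^{4\theta m^2}.$$
The proportion of exceptional tuples is therefore at most
$$8\,p^{(A+7)\theta m^2-d}=8\,p^{\,1-7m^2/8}\le p^{-m^2/2}.$$
This proves Theorem 0.2, with $c=\theta/(A\,\mathrm{vol}(M))$. $\square$

**c). Proof of Theorem 0.1**

Let $m$ be a large prime. By the Siegel-Walfisz theorem there is a prime $p$ with $2^m<p<2^{m+1}$ and $p\equiv2\pmod m$. Then $G_1=SL_m(\mathbb F_p)$ has trivial centre and is simple.

Liebeck and Shalev [LS] proved that a random homomorphism from $\pi_1(\Sigma)$ to a finite simple group is onto, with probability tending to $1$ as the order of the group tends to infinity. So we can choose a non-exceptional tuple in which every $\rho_j$ is onto. The covering $M_\rho$ is then connected.

By Steinberg's theorem [St], $H_2(SL_m(\mathbb F_p);\mathbb Z)=0$ for $p\ge5$. Since $\Omega_2^{SO}(BG_1)=H_2(G_1;\mathbb Z)$, the first factor of $M_\rho$ bounds a free oriented $G_1$-manifold. Its product with the remaining factors is a free oriented $G$-manifold with boundary $M_\rho$.

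Give this manifold an invariant metric which is a product near the boundary, and scale it up by a large factor. Join its boundary to the original metric on $M_\rho$ by a slowly varying warped collar, followed by a product collar. This gives a $G$-filling with free action.

Finally, $V=|G|\,\mathrm{vol}(M)\le p^{km^2}\mathrm{vol}(M)$, so $\log V\le Cm^3$. On the other hand, $\min\{m,\log p\}\ge m\log2$. Theorem 0.2 now gives
$$\mathrm{vol}(W)\ge c\,V(\log V)^{1/3}$$
for every $G$-filling, after decreasing $c$. $\square$

**d). Further remarks**

**Remark 3.2.** Proposition 3.1 bounds the image of the whole algebraic set $R_j$. The same examples therefore work if one first enlarges $G$ to any finite subgroup $G'$ of $SL_m(\bar{\mathbb F}_p)^k$ and fills the induced covering. This is in contrast with the linear bounds of [C] and [CL], where much larger groups are allowed.

**Remark 3.3.** The usual lower bounds for volume under a Ricci curvature bound come from the simplicial norm [G1]. That norm does not detect our obstruction. Let $z$ be a cycle of positive degree in the bar complex of a finite group. Coning $z$ to each group element and averaging gives a real chain $b$ with $\partial b=z$ and $\|b\|_1\le\|z\|_1$. The real filling norm of $\rho_*[M]$ is thus bounded independently of $G$.

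**Remark 3.4.** To treat Gromov's conjecture without symmetry in this way, one would replace $SL_m(\mathbb F_p)$ by a large symmetric group and consider non-regular coverings. One would need to know that only a small proportion of the permutation representations of $\pi_1(\Sigma)$ extend, even approximately, over a given 3-manifold. We know no substitute for Bézout's theorem in that setting.
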